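\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)}, leftmargin=*, widest=iii}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\rho}{\varrho}
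\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\PC}{PC}
\renewcommand\qedsymbol{$\blacksquare$}

\title[Tilings of separable reflexive spaces]{Tilings of separable reflexive spaces and \texorpdfstring{$\Delta$}{Delta}-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, 46B04, 51M20; Secondary 46B10, 52A05}
\keywords{Tiling by balls, Reflexive space, Super $\Delta$-point, Point of continuity}

\begin{document}
\begin{abstract}
In 1998 Fonf and Lindenstrauss asked whether translates of a bounded convex body can tile an infinite-dimensional separable reflexive space. We prove that they cannot, unless the body has a super $\Delta$-point. This remains true if finitely many bodies and arbitrary dilations are allowed. In particular, such a space has no tiling by balls if it has a $1$-unconditional or bimonotone basis, if it is uniformly non-square, or if it has the Opial property. We also prove that, if it is tiled by balls with bounded radii, then its super $\Delta$-points cannot be covered by countably many compact sets.
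\end{abstract}
\maketitle

\section{Introduction}
Few infinite-dimensional Banach spaces are known to be tiled by balls. The basic examples are $c_0$ and, by a theorem of Klee \cite{Klee}, the spaces $\ell_1(\kappa)$ with $\kappa^{\aleph_0}=\kappa$. On the other hand, De~Bernardi, Russo, Sezgek, and Somaglia \cite{DRSS} recently showed that $\ell_1$ has no such tiling. The central question for reflexive spaces is due to Fonf and Lindenstrauss \cite{FL}: \emph{can an infinite-dimensional separable reflexive space be tiled by translates of one bounded convex body?} Two relaxations of this question have a positive answer. Preiss \cite{Preiss} tiled $\ell_2$ by convex bodies whose inner and outer radii lie between two positive constants. De~Bernardi, Russo, and Somaglia \cite{DRS} tiled the non-separable space $\ell_2(2^{\aleph_0})$ by translates of the unit ball of an equivalent norm.

The known obstructions in the separable case are mainly of two kinds. Some restrict the tiling: it cannot be locally finite, \cite{Corson} (see \cite{DDRS} for recent results on local finiteness), and in $\ell_2$ it cannot consist of the Voronoi cells of a net, \cite[Proposition~2.1]{FL}. Others assume some form of rotundity or smoothness: the tiles cannot be rotund, \cite{KMZ}, or smooth, \cite{KT}, and a ball with an LUR point does not tile by translations, \cite{DV}. These results say little about arbitrary tilings by bodies with many flat faces, which are the natural candidates.

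In this paper we find an obstruction that needs no rotundity or smoothness and puts no condition on how the tiles meet. Let $K$ be a bounded convex body in a separable reflexive space $\X$, and let $\|\cdot\|_K$ be the equivalent norm with unit ball $\frac12(K-K)$. In this norm $K$ has diameter $2$. We call $z\in K$ a \emph{super $\Delta$-point} of $K$ if there is a sequence $(z_n)$ in $K$ such that
\[ z_n\to z \ \text{ weakly}\qquad\text{and}\qquad \|z_n-z\|_K\to 2. \]
For $K=B_\X$ these are the super $\Delta$-points of $\X$ introduced in \cite{MPR}, a special kind of the $\Delta$-points of \cite{AHLP}. By a \emph{homothet} of $K$ we mean a set $c+rK$, where $c\in\X$ and $r>0$. Our main result is the following.

\begin{mainth}\label{mth: A} Let $\X$ be an infinite-dimensional separable reflexive Banach space.
\begin{enumerate}
    \item If $\X$ has no super $\Delta$-point, then $\X$ admits no tiling by balls.
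    \item More generally, if $K_1,\dots,K_m$ are bounded convex bodies without super $\Delta$-points, then $\X$ admits no tiling by homothets of $K_1,\dots,K_m$.
\end{enumerate}
\end{mainth}

The radii are arbitrary, and the bodies in (ii) need not be symmetric. The hypothesis in (i) is very mild: until \cite{AALMPPV}, it was an open problem whether a superreflexive space can have a $\Delta$-point at all. For example, the theorem applies to every reflexive space with a $1$-unconditional or bimonotone basis, and to all its infinite-dimensional subspaces and quotients. Further classes are listed in Corollary~\ref{cor: classes}. Neither separability nor reflexivity can be omitted, because neither the renorming of $\ell_2(2^{\aleph_0})$ from \cite{DRS} nor $c_0$ has a super $\Delta$-point (Remark~\ref{rmk: sharp}).

It is proved in \cite{AALMPPV} that $\ell_2$ can be renormed to have a super $\Delta$-point. Our second result shows that a tiling by translates of a ball would require a great many of them.

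\begin{mainth}\label{mth: B} Let $\X$ be an infinite-dimensional separable reflexive Banach space whose super $\Delta$-points can be covered by countably many norm-compact sets. Then $\X$ admits no tiling by balls whose radii are bounded above.
\end{mainth}

These theorems do not settle the problem of Fonf and Lindenstrauss completely. It remains open for non-symmetric bodies that have a super $\Delta$-point, and for symmetric bodies whose super $\Delta$-points lie in no $\sigma$-compact set.

Theorem~\ref{mth: A} is proved in Section~\ref{sec: A} and Theorem~\ref{mth: B} in Section~\ref{sec: B}. The idea is as follows. The Baire category theorem yields a region where one tile $T$ is curved, in a suitable sense, while all the other tiles are flat. We find a tile with an almost flat side that nearly rests on $T$. Being flat, it must overhang $T$, and under the overhang $T$ is still curved. Thus we can repeat the argument there. The positions of the resulting tiles give the sequence $(z_n)$ in the definition of a super $\Delta$-point.

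Baire category arguments on sets of exceptional boundary points are a standard tool in the area, and ours is modelled on those in \cite[Section~3]{DRSS} and \cite[Section~3]{DSV}. Points of continuity were used in the study of tilings in \cite{FPZ}, and Fr\'echet smooth points in \cite{DV}.

\section{Preliminaries}\label{sec: prelim}
From now on, $\X$ is an infinite-dimensional separable reflexive real Banach space. We write $B_\X$ and $U_\X$ for its closed and open unit balls, $S_{\X^*}$ for the dual unit sphere, and $B(x,r)$ and $U(x,r)$ for the closed and open balls with centre $x$ and radius $r>0$. A \emph{body} is a bounded closed convex set with non-empty interior; every body is weakly compact. Two bodies \emph{overlap} if their interiors meet. If they do not overlap, each of them is disjoint from the interior of the other. A \emph{tiling} is a covering of $\X$ by pairwise non-overlapping bodies, called \emph{tiles}. By separability, every tiling is countable.

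If $K$ is a body, the open unit ball of $\|\cdot\|_K$ is $\frac12(\inte K-\inte K)$. Hence, for $p,p'\in\X$ and $t>0$,
\begin{equation}\label{eq: overlap}
    \text{if } p+tK \text{ and } p'+tK \text{ do not overlap, then } \|p-p'\|_K\geq 2t.
\end{equation}

A point $p$ of a body $P$ is a \emph{point of continuity} of $P$ if it has relative weak neighbourhoods in $P$ of arbitrarily small diameter. The set of such points is denoted by $\PC(P)$. Since every non-empty weakly open set contains a line through each of its points, $\PC(P)\subseteq\partial P$. Closures are always taken in the norm topology. The first part of the next fact goes back to Namioka \cite{Namioka}.

\begin{fact}\label{fact: PC} Let $P$ be a body.
\begin{enumerate}
    \item Every weakly open set that meets $P$ meets $\PC(P)$.
    \item If a body $C$ does not overlap $P$, then $\PC(P)\setminus C$ is norm dense in $\PC(P)$.
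\end{enumerate}
\end{fact}

\begin{proof} In its weak topology $P$ is a Baire space, and it is covered by countably many weakly closed balls of radius $1/n$. Hence the relatively weakly open subsets of $P$ of diameter at most $2/n$ have weakly dense union. Intersecting these unions over $n$ gives (i).

For (ii), let $p\in\PC(P)$ and $\e>0$, and take a weakly open set $W$ with $p\in W\cap P\subseteq B(p,\e)$. Then $W$ meets $\inte P$, which is disjoint from $C$. So we can apply (i) to the weakly open set $W\setminus C$.
\end{proof}

Let $T$ be a body and let $\mu$ be its Minkowski functional with respect to some interior point. A point $y\in\partial T$ is a \emph{smooth point} of $T$ if $\mu$ is Fr\'echet differentiable at $y$. Since $\X^*$ is separable, every continuous convex function on $\X$ is Fr\'echet differentiable on a dense set, \cite[Chapter~2]{Phelps}. By homogeneity, the smooth points are therefore dense in $\partial T$. At a smooth point we have $\mu(y+h)=1+\lambda g(h)+o(\|h\|)$, where $\lambda>0$ and $g\in S_{\X^*}$. We call $g$ the \emph{normal} at $y$. It satisfies $g(y)=\sup g(T)$, and the expansion of $\mu$ gives the following two properties.
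\begin{itemize}[leftmargin=3em]
    \item[(S1)] Given $\delta,R>0$, for all sufficiently small $t>0$ we have $y+th\in\inte T$ whenever $\|h\|\leq R$ and $g(h)\leq-\delta$.
    \item[(S2)] If $\|h_n\|=O(1/n)$ and $g(h_n)=o(1/n)$, then $\dist(y+h_n,T)=o(1/n)$.
\end{itemize}

Finally, we record what the absence of super $\Delta$-points says about the faces of a body. The averaging in the proof is familiar from the theory of normal structure.

\begin{fact}\label{fact: face} Let $K$ be a body without super $\Delta$-points and let $g\in S_{\X^*}$. Then there are $\bar z\in K$ with $g(\bar z)=\inf g(K)$ and $\delta>0$ such that
\[ \|z-\bar z\|_K<2-\delta \quad\text{whenever } z\in K \text{ and } g(z)\leq\inf g(K)+\delta. \]
\end{fact}

\begin{proof} The face $F\coloneqq\{z\in K\colon g(z)=\inf g(K)\}$ is non-empty, by weak compactness. Let $(u_j)$ be a dense sequence in $F$ and put $\bar z\coloneqq\sum_{j=1}^\infty2^{-j}u_j\in F$. If no $\delta$ works for $\bar z$, there are $z_n\in K$ with $g(z_n)\to\inf g(K)$ and $\|z_n-\bar z\|_K\to2$. Since
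\[ \|z_n-\bar z\|_K\leq\sum_{j=1}^\infty2^{-j}\|z_n-u_j\|_K \]
and all these norms are at most $2$, we get $\|z_n-u_j\|_K\to2$ for each $j$. By density, $\|z_n-u\|_K\to2$ for each $u\in F$. But a subsequence of $(z_n)$ converges weakly to a point of $F$, and this point is then a super $\Delta$-point.
\end{proof}

\section{Proof of Theorem \ref{mth: A}}\label{sec: A}
The proof has two ingredients. In the first subsection we locate a region where only one tile is curved. In the second we show that large pieces of hyperplanes, each contained in a single tile, pass very close to that tile. We combine the two in the last subsection.

\subsection{Cut points}
We detect curvature by the ability of a body to create new points of continuity when it is intersected with another body.

\begin{definition} A point $p$ is a \emph{cut point} of a body $C$ if there is a body $Q$ overlapping $C$ such that
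\[ p\in\PC(Q\cap C)\setminus\overline{\PC(Q)}. \]
\end{definition}

Taking for $Q$ a ball that contains $C$ in its interior, we see that every point of $\PC(C)$ is a cut point of $C$. In particular, every body has cut points. Moreover, a map $x\mapsto c+rx$ with $r>0$ carries the cut points of $C$ onto those of its image.

\begin{proposition}\label{prop: Baire} Let $\T$ be a tiling of $\X$. Then there are a tile $T$ and an open set that contains a cut point of $T$ and no cut point of any other tile.
\end{proposition}

\begin{proof} Let $E$ be the closure of the set of all cut points of all tiles. It is non-empty and is covered by the countably many tiles. By the Baire category theorem, there are a tile $T$ and an open set $V$ such that $\emptyset\neq E\cap V\subseteq T$. In particular, $V$ contains a cut point of some tile.

Suppose that $V$ contains a cut point of a tile $C\neq T$, and let $Q$ be a body witnessing this. Then the open set $V\setminus\overline{\PC(Q)}$ meets $\PC(Q\cap C)$. As $T$ does not overlap $Q\cap C$, Fact~\ref{fact: PC}(ii) shows that it also meets $\PC(Q\cap C)\setminus T$. This gives a cut point of $C$ in $V\setminus T$, contrary to $E\cap V\subseteq T$.
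\end{proof}

We now fix the setting for the rest of the proof. Let $\K$ be a finite family of bodies and let $\T$ be a tiling of $\X$ by homothets of members of $\K$. We may assume that each member of $\K$ is contained in $B_\X$. For each tile $C$ we fix a representation $C=c(C)+r(C)K(C)$, and we call $K(C)\in\K$ the \emph{shape} of $C$. The \emph{position} of a point $x\in C$ is
\[ \pi_C(x)\coloneqq\frac{x-c(C)}{r(C)}\in K(C). \]
By convexity,
\begin{equation}\label{eq: cone}
    x+t\bigl(K(C)-\pi_C(x)\bigr)\subseteq C\qquad\text{for } x\in C \text{ and } 0\leq t\leq r(C).
\end{equation}
By Proposition~\ref{prop: Baire}, after translating and dilating the tiling, we have a tile $T$ and a body $Q$ overlapping $T$ with the following properties, where $P\coloneqq Q\cap T$.
\begin{itemize}[leftmargin=3em]
    \item[(N1)] $0\in\PC(P)$ and $\PC(Q)\cap4B_\X=\emptyset$.
    \item[(N2)] No tile other than $T$ has a cut point in $4B_\X$.
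    \item[(N3)] Every tile $C\neq T$ that meets $2B_\X$ has $r(C)\geq1$.
\end{itemize}
Property (N3) follows from (N2): the tile $C$ has a cut point outside $4B_\X$, so $2r(C)\geq\diam C>2$.

\subsection{Walls}
For $g\in S_{\X^*}$, $w\in\X$, and $\rho>0$, consider the \emph{disc}
\[ D_g(w,\rho)\coloneqq\{x\in B(w,\rho)\colon g(x)=g(w)\}. \]
A disc contained in one tile acts as a wall for the other tiles: a tile that comes close to its centre must do so in an almost extreme position. A smooth point of $T$ has a similar effect.

\begin{lemma}\label{lemma: under wall} Let $g\in S_{\X^*}$, $0<\rho\leq1$, and $0<\e\leq\frac12$. Let $C$ and $C'$ be distinct tiles with $D_g(w,\rho)\subseteq C$ and $r(C')\geq1$. If $x\in C'$ satisfies $\|x-w\|<\e\rho$ and $g(x)<g(w)$, then
\[ g(\pi_{C'}(x))\geq\sup g(K(C'))-4\e. \]
\end{lemma}

\begin{proof} Take $k\in\inte K(C')$ and put $b\coloneqq x+\frac\rho4(k-\pi_{C'}(x))$. The half-open segment $(x,b]$ lies in $B(w,\rho)$ and, by \eqref{eq: cone}, in $\inte C'$. Hence it misses $D_g(w,\rho)$, and so $g(b)<g(w)$. Therefore
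\[ \tfrac\rho4\,g(k-\pi_{C'}(x))<g(w-x)<\e\rho. \]
It remains to take the supremum over $k$.
\end{proof}

\begin{lemma}\label{lemma: near smooth} Let $y\in B_\X$ be a smooth point of $T$ with normal $g$, and let $\delta>0$. Then $y$ has a neighbourhood $V$ such that
\[ g(\pi_C(x))\leq\inf g(K(C))+\delta\qquad\text{for every tile } C\neq T \text{ and every } x\in C\cap V. \]
\end{lemma}

\begin{proof} We may assume that $\delta\leq1$. By (S1), choose $t\in(0,1]$ such that $y+th\in\inte T$ whenever $\|h\|\leq3$ and $g(h)\leq-\delta/2$. Put $V\coloneqq B(y,\delta t/2)\subseteq 2B_\X$. Suppose that $C\neq T$, $x\in C\cap V$, and some $k\in K(C)$ satisfies $g(k-\pi_C(x))<-\delta$. By the choice of $t$, the point $x+t(k-\pi_C(x))$ belongs to $\inte T$. By \eqref{eq: cone} and (N3) it also belongs to $C$, which is impossible.
\end{proof}

\begin{definition} A smooth point $y$ of $T$ with normal $g$ is \emph{walled} if, for every $\e>0$, there are a tile $C$, a point $w\in B(y,\e)$, and $\rho\in(0,1]$ such that
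\[ D_g(w,\rho)\subseteq C,\qquad g(w)>g(y),\qquad\text{and}\qquad\dist(w,T)<\e\rho. \]
\end{definition}

Notice that $g(w)>g(y)$ forces $C\neq T$. The last condition is the important one: it says that the disc is much larger than its distance from $T$.

\begin{proposition}\label{prop: walled} If no member of $\K$ has a super $\Delta$-point, then every smooth point $y\in B_\X$ of $T$ is walled.
\end{proposition}

\begin{proof} Let $g$ be the normal at $y$, fix a unit vector $v$ with $g(v)=1$, and write $D$ for $D_g$. The discs
\[ H_n\coloneqq D(y+n^{-2}v,\,1/n)\qquad(n\in\N) \]
are disjoint from $T$. By a \emph{system} we mean a sequence of discs $D(w_n,\sigma/n)\subseteq H_n$, where $n$ runs through an infinite subset of $\N$ and $\sigma>0$ does not depend on $n$. For every system we have $w_n\to y$, $g(w_n)>g(y)$ and, by (S2), $\dist(w_n,T)=o(1/n)$. Assume, towards a contradiction, that $y$ is not walled. Then
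\begin{equation}\label{eq: not walled}
    \text{in each system, only finitely many discs are contained in a tile.}
\end{equation}

\begin{claim}\label{claim: refine} Given a system $D(w_n,\sigma/n)$ and $K\in\K$, there is a system of discs $D(w'_n,\sigma'/n)\subseteq D(w_n,\sigma/n)$ that meet no tile of shape $K$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: refine}]\renewcommand\qedsymbol{$\square$}
Put $t_n\coloneqq\sigma/(8n)$. If infinitely many of the discs $D(w_n,4t_n)$ meet no tile of shape $K$, we are done. Otherwise, for all large $n$ in the index set, there are a tile $C_n$ of shape $K$ and a point $x_n\in C_n\cap D(w_n,4t_n)$. All the assertions below are meant for sufficiently large $n$. In particular, by (N3), every tile $C$ that meets $H_n$ has $r(C)\geq1\geq t_n$.

Let $\bar z$ and $\delta$ be given by Fact~\ref{fact: face} for $K$ and $g$, and set
\[ u_n\coloneqq x_n+t_n\bigl(\bar z-\pi_{C_n}(x_n)\bigr),\qquad u'_n\coloneqq u_n-g(u_n-x_n)v. \]
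Then $\|u_n-x_n\|\leq2t_n$ and $g(u'_n)=g(w_n)$. Lemma~\ref{lemma: near smooth} gives $g(\pi_{C_n}(x_n))\to g(\bar z)$, so $\|u'_n-u_n\|=o(t_n)$. Moreover, by \eqref{eq: cone},
\begin{equation}\label{eq: small copy}
    u_n+t_n(K-\bar z)\subseteq C_n.
\end{equation}
Choose $\gamma\in(0,1)$ such that $\|h\|_K\leq\delta$ whenever $\|h\|\leq2\gamma$. The above estimates show that
\[ D_n\coloneqq D(u'_n,\gamma t_n)\subseteq D(w_n,8t_n)\cap B(u_n,2\gamma t_n). \]

We check that no tile $C'\neq C_n$ of shape $K$ meets $D_n$. Suppose that $b\in C'\cap D_n$ and put $z\coloneqq\pi_{C'}(b)$. Then $b+t_n(K-z)\subseteq C'$, so \eqref{eq: small copy} and \eqref{eq: overlap} give
\[ \|z-\bar z\|_K\geq2-\frac{\|b-u_n\|_K}{t_n}\geq2-\delta. \]
On the other hand, $g(z)\leq\inf g(K)+\delta$ by Lemma~\ref{lemma: near smooth}. This contradicts the choice of $\bar z$ and $\delta$.

It remains to avoid $C_n$. By \eqref{eq: not walled}, there is a point $b_n\in D(u'_n,\gamma t_n/2)\setminus C_n$. By the Hahn--Banach theorem, there is a norm-one functional $f$ on $\ker g$ such that $b_n+h\notin C_n$ whenever $h\in\ker g$ and $f(h)\geq0$. Take a unit vector $e\in\ker g$ with $f(e)=1$. The disc $D(b_n+\frac14\gamma t_ne,\,\frac14\gamma t_n)$ is contained in $D_n$ and misses $C_n$. These discs form the required system, with $\sigma'=\gamma\sigma/32$.
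\end{proof}

Starting from the system $(H_n)$, we apply the claim once for each member of $\K$. The discs of the final system meet no tile at all, which is absurd.
\end{proof}

\subsection{Main results}
We say that an open set $O\subseteq B_\X$ is \emph{active} if it meets $\PC(P)$. By (N1), $U_\X$ is active. A \emph{window} for an active set $O$ is a convex weakly open set $W$ with $\emptyset\neq W\cap P\subseteq O$. By the definition of a point of continuity, every active set has windows, and $\diam(W\cap P)$ can be made arbitrarily small.

\begin{lemma}\label{lemma: window} If $W$ is a window for an active set, then $W\cap\inte Q$ contains a smooth point of $T$.
\end{lemma}

\begin{proof} Smooth points are dense in $\partial T$, so it suffices to show that the open convex set $W\cap\inte Q$ meets $\partial T$. It meets $\inte T$, because $W$ meets $\inte P$. If it missed $\partial T$, it would be contained in $T$, and by density so would $W\cap Q$. Then $W\cap Q=W\cap P\subseteq B_\X$. By Fact~\ref{fact: PC}(i) this set contains a point of $\PC(Q)$, contrary to (N1).
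\end{proof}

The next proposition is the inductive step. It uses the absence of cut points to slide a wall until it passes over a point of continuity of $P$.

\begin{proposition}\label{prop: step} Let $W$ be a window for an active set $O$, let $y\in W\cap\inte Q$ be a walled smooth point of $T$ with normal $g$, and let $0<\e\leq1$. Then there are a tile $C\neq T$, a point $w\in C\cap O$, and an active set $O'\subseteq O$ such that:
\begin{enumerate}
    \item $g(\pi_C(w))\leq\inf g(K(C))+\e$;
    \item $g(\pi_{C'}(x))\geq\sup g(K(C'))-\e$ for every tile $C'\neq T$ and every $x\in C'\cap O'$.
\end{enumerate}
\end{proposition}

\begin{proof} Note that $y\in W\cap P\subseteq O$, and put $\eta\coloneqq\e/8$. Since $y$ is walled, we can find a tile $C\neq T$ and a disc $D_g(w,\rho)\subseteq C$ with $\rho\leq1$, $g(w)>g(y)$, and $\dist(w,T)<\eta\rho$, where $w$ is as close to $y$ as we wish. Pick $a\in\inte T$ with
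\[ \|a-w\|<\min\{\eta\rho,\,2\|w-y\|\}. \]
If $w$ is close enough to $y$, then $w\in O$, $a\in W\cap\inte P$, and (i) holds by Lemma~\ref{lemma: near smooth}.

Consider the body $C_0\coloneqq\frac12(w+C)$. Since $C$ is convex and contains $D_g(w,\rho)$,
\begin{equation}\label{eq: all discs}
    D_g(w',\rho/2)\subseteq C\qquad\text{for every } w'\in C_0.
\end{equation}
We have $w\in C_0$ and $g(a)<g(y)<g(w)$. Hence we can choose $w_0\in\inte C_0$ so close to $w$ that the vector $d\coloneqq a-w_0$ satisfies
\[ \|d\|<\eta\rho\qquad\text{and}\qquad g(d)<0. \]
The body $A\coloneqq C_0+d$ contains $a$ in its interior. Thus $A$ overlaps $P$, and $W$ meets $P\cap A$. By Fact~\ref{fact: PC}(i) there is a point
\[ q\in W\cap\PC(P\cap A)\subseteq O. \]

The map $x\mapsto\frac12(w+x)+d$ carries $C$ onto $A$. The preimage of $q$ is $2(q-d)-w$, whose norm is at most $3+2\eta<4$. By (N2) this preimage is not a cut point of $C$, so $q$ is not a cut point of $A$. As $q\in\PC(P\cap A)$, we conclude that $q\in\overline{\PC(P)}$.

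Put $w'\coloneqq q-d\in C_0$. The open set
\[ G\coloneqq\{x\in O\colon\|x-w'\|<\eta\rho,\ g(x)<g(w')\} \]
contains $q$, so it meets $\PC(P)$. Since $C$ does not overlap $P$, Fact~\ref{fact: PC}(ii) shows that $O'\coloneqq G\setminus C$ is active. Finally, let $C'\neq T$ be a tile and let $x\in C'\cap O'$. Then $C'\neq C$, and $r(C')\geq1$ by (N3). In view of \eqref{eq: all discs}, we can apply Lemma~\ref{lemma: under wall} to the disc $D_g(w',\rho/2)$, with $2\eta$ in place of $\e$. This gives (ii).
\end{proof}

We can now construct a super $\Delta$-point. We state the construction in a form that leaves some freedom, which will be used in Section~\ref{sec: B}.

\begin{theorem}\label{thm: chain} Suppose that every smooth point of $T$ in $B_\X$ is walled. Put $O_0\coloneqq U_\X$. For $k=1,2,\dots$, choose a window $W_k$ for $O_{k-1}$, a smooth point of $T$ in $W_k\cap\inte Q$ with normal $g_k$, and $\e_k\in(0,1/k]$. Let $C_k$, $w_k$, and $O_k$ be given by Proposition~\ref{prop: step} for these data, and put $z_k\coloneqq\pi_{C_k}(w_k)$. Then a subsequence of $(z_k)$ converges weakly to a super $\Delta$-point $z$ of some $K\in\K$, and
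\begin{equation}\label{eq: limit}
    g_k(z)\geq\sup g_k(K)-\e_k\qquad\text{for every } k\in\N.
\end{equation}
\end{theorem}

\begin{proof} The choices are possible by Lemma~\ref{lemma: window}. As $\K$ is finite and its members are weakly compact, there are $K\in\K$ and an infinite set $N\subseteq\N$ such that $C_k$ has shape $K$ for all $k\in N$, and $(z_k)_{k\in N}$ converges weakly to some $z\in K$.

Fix $k\in\N$. For $l\in N$ with $l>k$ we have $w_l\in O_{l-1}\subseteq O_k$. Hence Proposition~\ref{prop: step}(ii) gives $g_k(z_l)\geq\sup g_k(K)-\e_k$, and \eqref{eq: limit} follows by letting $l\to\infty$.

The widths $\omega_k\coloneqq\sup g_k(K)-\inf g_k(K)$ are bounded away from $0$, because $K$ contains a ball. By the definition of $\|\cdot\|_K$, we have $g_k(h)\leq\frac12\omega_k\|h\|_K$ for all $h\in\X$. For $k\in N$, Proposition~\ref{prop: step}(i) and \eqref{eq: limit} give $g_k(z-z_k)\geq\omega_k-2\e_k$. Therefore
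\[ 2\geq\|z-z_k\|_K\geq2-\frac{4\e_k}{\omega_k}\qquad(k\in N), \]
and $z$ is a super $\Delta$-point of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth: A}] Part (i) is a special case of (ii). Suppose that $\X$ is tiled by homothets of finitely many bodies without super $\Delta$-points. Rescaling a body does not create super $\Delta$-points, so we may place ourselves in the above setting. By Proposition~\ref{prop: walled}, Theorem~\ref{thm: chain} applies. It yields a super $\Delta$-point of one of the bodies, a contradiction.
\end{proof}

Let us list some spaces to which the theorem applies. Criteria of this kind for the absence of $\Delta$-points are known, see \cite{AALMPPV} and the references there. We include the short verifications.

\begin{corollary}\label{cor: classes} An infinite-dimensional separable reflexive space $\X$ admits no tiling by balls in each of the following cases:
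\begin{enumerate}
    \item $\X$ is isometric to a quotient of a subspace of a reflexive space with a basis, or a finite-dimensional decomposition, whose partial sum projections $S_m$ satisfy $\liminf_m\|I-S_m\|<2$;
    \item $\X$ is uniformly non-square;
    \item $\X$ or $\X^*$ has the non-strict Opial property, or the Kadec--Klee property, or Kottman constant less than $2$.
\end{enumerate}
\end{corollary}

\begin{proof} Let $z_n\to z$ weakly in the unit ball of a separable reflexive space, with $\|z_n-z\|\to2$. Then $\|z\|=1$ and $\|z_n\|\to1$. We first observe, following \cite{AALMPPV}, that the dual space also has a super $\Delta$-point. Choose norm-one functionals $f_n$ with $f_n(z)\to1$ and $f_n(z_n)\to-1$. We may assume that $f_n\to f$ weakly. Then $f(z_n)\to f(z)=1$, so $\|f-f_n\|\geq(f-f_n)(z_n)\to2$. Thus the absence of super $\Delta$-points passes to duals. It clearly passes to subspaces, hence also to quotients.

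It remains to see that each condition excludes such a sequence. For (i), use
\[ \limsup_n\|z_n-z\|\leq\|I-S_m\|+\|z-S_mz\|\qquad(m\in\N). \]
For (ii), note that also $\liminf_n\|z_n+z\|\geq2$. For (iii), the non-strict Opial property would give $\liminf_n\|z_n-z\|\leq\liminf_n\|z_n\|=1$, and the Kadec--Klee property would give $\|z_n-z\|\to0$. Finally, $\liminf_m\|z_n-z_m\|\geq\|z_n-z\|$ for each $n$. So $(z_n)$ has a $(2-\e)$-separated subsequence for every $\e>0$, and the Kottman constant equals $2$.
\end{proof}

Case (i) includes Tsirelson's space and its dual, the reflexive Orlicz and Lorentz sequence spaces, and all $\ell_p$-sums of sequences of finite-dimensional spaces, for $1<p<\infty$.

\begin{remark}\label{rmk: sharp} Let $K$ be a body in a Hilbert space that contains a ball of radius $r$ and lies in a ball of radius $R$. If a net $(z_\alpha)$ in $K$ converges weakly to $z$, then $\limsup\|z_\alpha-z\|\leq R$, so $\limsup\|z_\alpha-z\|_K\leq R/r$. Hence $K$ has no super $\Delta$-point when $R<2r$ (in general Banach spaces these points are defined with nets). This gives many non-symmetric bodies in $\ell_2$ to which Theorem~\ref{mth: A}(ii) applies.

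It also shows that separability is essential, because the symmetric body that tiles $\ell_2(2^{\aleph_0})$ in \cite{DRS} has $r=1/\sqrt2$ and $R=1$. Reflexivity is essential too: $c_0$ is tiled by balls, and the estimate used for Corollary~\ref{cor: classes}(i) shows that it has no super $\Delta$-point.
\end{remark}

\section{Tilings by balls with bounded radii}\label{sec: B}
In this section $\T$ is a tiling of $\X$ by balls whose radii are bounded above. We keep the setting of Section~\ref{sec: A} with $\K=\{B_\X\}$, and we fix $M\geq1$ such that $r(C)\leq M$ for all tiles $C$. Since $\X$ may now have super $\Delta$-points, Proposition~\ref{prop: walled} is not available. We replace it by an argument based on central symmetry.

\begin{lemma}\label{lemma: symmetric} Every smooth point $y\in B_\X$ of $T$ is walled.
\end{lemma}

\begin{proof} Let $g$ be the normal at $y$, let $v$ be a unit vector with $g(v)=1$, and let $\e>0$. By (S1), there is $s>0$ with $D_g(y-\frac12\e sv,\,s)\subseteq T$. Put $\bar z\coloneqq-\pi_T(y)$ and $\sigma\coloneqq s/r(T)$. Then $g(\bar z)=-1$ and, since $B_\X$ is symmetric,
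\begin{equation}\label{eq: disc in ball}
    D_g\bigl(\bar z+\tfrac12\e\sigma v,\,\sigma\bigr)\subseteq B_\X.
\end{equation}
The point $x_n\coloneqq y+n^{-2}v$ lies in some tile $C_n\neq T$. Define
\[ h_n\coloneqq\frac{v}{n^2}+\frac{\bar z-\pi_{C_n}(x_n)}{n}\qquad\text{and}\qquad w_n\coloneqq y+h_n+\frac{\e\sigma}{2n}v. \]
By \eqref{eq: cone}, (N3), and \eqref{eq: disc in ball}, we have $D_g(w_n,\sigma/n)\subseteq C_n$. Clearly $\|h_n\|=O(1/n)$, and Lemma~\ref{lemma: near smooth} gives $g(h_n)=o(1/n)$. Hence $w_n\to y$ and, for large $n$, we have $g(w_n)>g(y)$ and, by (S2), $\dist(w_n,T)<\e\sigma/n$.
\end{proof}

Next we show that the construction in Theorem~\ref{thm: chain} can be steered away from any compact set. Let
\[ Z\coloneqq\overline{\conv}\,\{\pi_C(x)\colon C\in\T,\ C\neq T,\ x\in2U_\X\cap\inte C\}. \]
This set is weakly closed, and it contains $\pi_C(x)$ whenever $C\neq T$ and $x\in C\cap B_\X$.

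\begin{lemma}\label{lemma: steer} Let $O$ be an active set and let $L\subseteq Z$ be non-empty and norm compact. Then there are a window $W$ for $O$ and a smooth point of $T$ in $W\cap\inte Q$ whose normal $g$ satisfies $\max g(L)<1$.
\end{lemma}

\begin{proof} Choose a window $W$ for $O$ with $\diam(W\cap P)<1/M$. Fix $a\in W\cap\inte P$ and $\alpha>0$ with $B(a,2\alpha)\subseteq T$. By compactness, there are tiles $C_1,\dots,C_n$ different from $T$ and points $x_j\in2U_\X\cap\inte C_j$ such that the positions $p_j\coloneqq\pi_{C_j}(x_j)$ satisfy
\begin{equation}\label{eq: net}
    L\subseteq\conv\{p_1,\dots,p_n\}+\alpha B_\X.
\end{equation}
Put $A_j\coloneqq B(a-p_j,1)$, so that $a\in\inte A_j$. The map $x\mapsto a+(x-x_j)/r(C_j)$ carries $C_j$ onto $A_j$, and $C_j$ has no cut point in $B(x_j,2)$ by (N2). Since $r(C_j)\leq M$, the ball $A_j$ has no cut point in $V\coloneqq U(a,1/M)$.

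Let $Q_0\coloneqq Q$ and $Q_j\coloneqq Q_{j-1}\cap A_j$ for $j=1,\dots,n$. All these bodies contain $a$ in their interior. By the definition of a cut point, if the open set $V$ meets $\PC(Q_j)$, then it meets $\PC(Q_{j-1})$. But $V\subseteq2B_\X$ misses $\PC(Q_0)$ by (N1). Hence $V$ misses $\PC(Q_n)$.

By Fact~\ref{fact: PC}(i), there is a point $b\in W\cap\PC(Q_n)$. As $W\cap P\subseteq V$ and $b\notin V$, we have $b\notin P$, and so $b\notin T$. Thus the open segment $(a,b)$ meets $\partial T$ at a point $y_0$, which lies in $W\cap\inte Q$. Take a smooth point $y\in W\cap\inte Q$ of $T$ with $\|y-y_0\|<\alpha$, and let $g$ be its normal. Since $g(y)=\sup g(T)\geq g(a)+2\alpha$, we have $g(y_0-a)>\alpha$, and hence $g(b-a)>\alpha$. Now $b\in A_j$ means that $\|b-a+p_j\|\leq1$, so $g(p_j)<1-\alpha$ for each $j$. By \eqref{eq: net}, $\max g(L)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth: B}] Suppose that $\X$ is tiled by balls with bounded radii, and use the above notation. By assumption, there are non-empty norm-compact sets $L_k\subseteq Z$ ($k\in\N$) whose union contains every super $\Delta$-point of $\X$ that lies in $Z$.

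By Lemma~\ref{lemma: symmetric}, we can run the construction of Theorem~\ref{thm: chain}. At the $k$-th step we choose the window and the smooth point by applying Lemma~\ref{lemma: steer} to $O_{k-1}$ and $L_k$. We then choose $\e_k\in(0,1/k]$ with $\e_k<1-\max g_k(L_k)$. All the points $z_k$ lie in $Z$, hence so does the resulting super $\Delta$-point $z$. However, \eqref{eq: limit} gives
\[ g_k(z)\geq1-\e_k>\max g_k(L_k)\qquad(k\in\N). \]
Thus $z$ belongs to none of the sets $L_k$, a contradiction.
\end{proof}

\begin{remark} Theorem~\ref{mth: B} covers spaces that Theorem~\ref{mth: A} does not. In the spirit of the example in \cite{AALMPPV}, equip $\R\oplus\ell_2$ with the norm
\[ \|(t,x)\|\coloneqq\max\Bigl\{|t|,\ \|x\|_2,\ \sup_{j\in\N}|t-2x(j)|\Bigr\}. \]
The vectors $\pm(1,e_n)$ show that $\pm(1,0)$ are super $\Delta$-points. There are no others. Indeed, if $(t_n,x_n)\to(t,x)$ weakly in the unit ball, then
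\[ \limsup_n\|(t_n,x_n)-(t,x)\|\leq2\limsup_n\|x_n-x\|_2\leq2\sqrt{1-\|x\|_2^2}. \]
So a super $\Delta$-point has $x=0$ and, being of norm one, $t=\pm1$. Consequently, this space is not tiled by translates of its unit ball.
\end{remark}

\end{document}
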